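\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\title[Saito structures and the orders of reflections]
{Saito structures for Coxeter and Shephard groups and the orders of
reflections: a short proof of the Konishi--Minabe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The orbit space of a finite Coxeter group or a Shephard group carries
the natural Saito structure and the Frobenius structure of Saito and
Dubrovin. Konishi and Minabe proved that the two have the same
multiplication, listed the groups for which they have the same
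connection, and showed that only for those groups does the natural
structure admit a compatible metric. Their list was obtained group by
group, partly by computer. We give a short uniform proof of these
results. It shows that the connections agree exactly when the pointwise
stabilizers of the reflection hyperplanes all have the same order.
\end{abstract}
\maketitle

\section{Introduction}
The flat structure on the orbit space of a finite Coxeter group was
discovered by K.~Saito \cite{Saito}. Dubrovin \cite{Dubrovin} extended
it to the Shephard groups by using the Hessian of the invariant of
lowest degree in place of the Euclidean metric. The result is known as
the Coxeter--Shephard (CS) Frobenius structure. Another extension, which
has no metric, exists for every duality group \cite{Kato,AL1,KMS}. It
is almost dual to the trivial connection and is known as the natural
Saito structure.

Arsie and Lorenzoni \cite{AL1} compared the two structures in ranks $2$
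and $3$, and Konishi and Minabe \cite{KM} did so in general. In
\cite{KM}, the equality of the multiplications comes from a matrix
calculation in flat coordinates. The connections are then compared one
group at a time. The series $G(m,1,n)$ needs an appendix on
determinants. The exceptional groups need Mathematica, both for the
comparison and for the flatness of the Hessian metric.

In this article, we replace these calculations by two lemmas. The first
says that a homogeneous multiplication with logarithmic behavior along
the discriminant is determined by its trace. The second deduces that
flat logarithmic connections, under a condition on the Euler field, all
produce the same multiplication. Let $m_H$ be the order of the pointwise
stabilizer of a reflection hyperplane $H$. We find that both almost dual
multiplications have residue $m_H$ along $H$, while the Hessian
connection has residue $(m_H-2)/2$. The two Saito structures agree when
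these residues are proportional, that is, when $m_H$ does not depend on
$H$. Our inputs are the published results recalled in
\S\ref{sec:duality}, \S\ref{sec:groups} and \S\ref{sec:natural}: the
invariant theory of reflection groups, almost duality, and the existence
of the natural Saito structure. Beyond these, the classification serves
only to list the groups with constant $m_H$. No result proved in
\cite{KM} is assumed.

Several ideas come from earlier work. Connections given by sums over
reflection hyperplanes are the Dunkl connections of \cite{CHL}. In ranks
$2$ and $3$, Arsie and Lorenzoni \cite[\S\S6--7]{AL1} found by
computation that the natural almost dual multiplication is such a sum
with weights $m_H$, and that Dubrovin's structure corresponds to a Dunkl
connection. In \cite{AL2} they recently proved that this multiplication
is a sum over the hyperplanes for every duality group. They subtract the
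polar parts and use homogeneity, as we do at the end of
Lemma~\ref{lem:trace}. For the trivial connection, the invertibility in
Lemma~\ref{lem:mult} is known \cite[\S7]{KMS}; see also \cite{HMRS}.
What we add is to read the residues off determinants, and to treat the
Hessian connection together with the trivial one. The proportionality
criterion in \S\ref{sec:proof-main}, the identity \eqref{eq:h-star} and
the degree argument in \S\ref{sec:proof-metric} are due to \cite{KM};
we include their proofs.

The definitions occupy \S\ref{sec:duality} and \S\ref{sec:two}, and the
results are stated in \S\ref{sec:main}. The two lemmas are in
\S\ref{sec:poles}. We compare the two structures in \S\ref{sec:proof1}
and deal with metrics in \S\ref{sec:proof2}.

\section{Almost duality}\label{sec:duality}
All objects are holomorphic. A multiplication is a tensor of type
$(1,2)$, and a metric is a nondegenerate symmetric bilinear form on the
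tangent bundle.

A \emph{Saito structure} $(\nabla,\ast,E)$ is given by a flat
torsion-free connection, a commutative associative multiplication with
unit $e$, and a vector field, such that $(\nabla_X\ast)(Y,Z)$ is
symmetric in $X$ and $Y$, $\Lie_E(\ast)=\ast$, $\nabla e=0$ and
$\nabla\nabla E=0$. A metric $\theta$ is \emph{compatible} with it, of
charge $\delta$, if
\begin{equation}\label{eq:frob}
\nabla\theta=0,\quad \theta(X\ast Y,Z)=\theta(X,Y\ast Z),\quad
\Lie_E\theta=(2-\delta)\theta .
\end{equation}
In that case $(\theta,\ast,E)$ is a \emph{Frobenius structure}.

An \emph{almost Saito structure} $(D,\star,e)$ with parameter $r$ is
given by a flat torsion-free connection, a commutative associative
multiplication with unit $E$, and a nonzero vector field, such that
\begin{align}
&(D_X\star)(Y,Z)=(D_Y\star)(X,Z),\tag{ASS1}\\
&(\Lie_e\star)(X,Y)=-e\star X\star Y,\tag{ASS2}\\
&D_XE=rX,\tag{ASS3}\\
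&D_XD_Ye-D_{D_XY}\,e+D_{X\star Y}\,e=0.\tag{ASS4}
\end{align}
Where $e\star$ is invertible, the formulas
\begin{equation}\label{eq:dual}
e\star(X\ast Y)=X\star Y,\qquad \nabla_XY=D_XY-D_{X\ast Y}\,e
\end{equation}
define the \emph{dual} Saito structure $(\nabla,\ast,E)$, with unit $e$
\cite[Proposition 3.7]{KMS}. If a metric $g$ satisfies $Dg=0$ and
\begin{equation}\label{eq:afrob}
g(X\star Y,Z)=g(X,Y\star Z),\quad (\Lie_e g)(X,Y)=-g(e\star X,Y),
\end{equation}
then $(g,\star,e)$ is an \emph{almost Frobenius structure}. In that case
the metric $g(X,E\ast Y)$ is compatible with the dual Saito structure,
of charge $1-2r$; see \cite[\S3]{Dubrovin} and \cite[\S4]{KMS}.

\section{The two structures on the orbit space}\label{sec:two}
\subsection{Coxeter groups and Shephard groups}\label{sec:groups}
From now on, $G$ is an irreducible finite Coxeter group or a Shephard
group acting on $V=\C^n$, which has linear coordinates $u^1,\dots,u^n$.
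Write $R=\C[V]^G=\C[x^1,\dots,x^n]$ with homogeneous basic invariants of
degrees $d_1\ge\dots\ge d_n\ge2$. Put
$\partial_\alpha=\partial/\partial x^\alpha$ and
\[
f=x^n,\qquad e=\partial_1,\qquad
E=\frac1{d_1}\sum_i u^i\frac{\partial}{\partial u^i}
=\sum_\alpha\frac{d_\alpha}{d_1}x^\alpha\partial_\alpha .
\]
Let $M=V/G$, let $V^\circ$ be the complement of the reflection
hyperplanes, and let $M^\circ=V^\circ/G$. We identify tensors and
connections on $M^\circ$ with $G$-invariant ones on $V^\circ$.

For a reflection hyperplane $H=\ker\ell_H$, the pointwise stabilizer
$G_H$ is cyclic of order $m_H\ge2$. Let $v_H$ be its eigenvector with
$\ell_H(v_H)=1$, viewed as a constant vector field.

Let $\cL$ and $\Omega$ be the $R$-modules of $G$-invariant polynomial
vector fields and $1$-forms on $V$, and let
$\cT=\bigoplus_\alpha R\,\partial_\alpha$. Elements of $\cL$ preserve
$R$, so $\cL\subset\cT$. We use the following standard facts, in which
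$\doteq$ means equality up to a nonzero constant factor.
\begin{enumerate}
\item[(G1)] The $dx^\alpha$ form a basis of $\Omega$, and
$\det(\partial x^\alpha/\partial u^i)\doteq\prod_H\ell_H^{m_H-1}$.
The module $\cL$ is free of rank $n$, and the matrix of $u$-components
of a basis has determinant $\doteq\prod_H\ell_H$. The discriminant
$\Delta\doteq\prod_H\ell_H^{m_H}$ is a squarefree element of $R$. See
\cite[Chapter 6]{OT}.
\item[(G2)] Since $G$ is a duality group, $\Delta$ can be normalized to
be monic of degree $n$ in $x^1$ \cite[\S2]{Bessis}, and the degree $d_1$
occurs only once \cite[\S12.6]{LT}.
\item[(G3)] The Hessian $h=\sum h_{ij}\,du^i\otimes du^j$, where
$h_{ij}=\partial^2f/\partial u^i\partial u^j$, induces an isomorphism
$\cL\to\Omega$. Moreover $d_\alpha+d_{n+1-\alpha}=d_1+d_n$ for all
$\alpha$. See \cite[Theorem 6.121]{OT}.
\end{enumerate}
In particular, $h$ is a metric on $M^\circ$, and the degree $d_n$ occurs
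only once.

\subsection{The natural Saito structure}\label{sec:natural}
Let $D^V$ be the trivial connection of $V$.

\begin{theorem}[{\cite[\S7]{KMS}}]\label{thm:natural}
Exactly one multiplication $\star$ on $M^\circ$ satisfies {\rm(ASS4)}
for $D^V$. The triple $(D^V,\star,e)$ is an almost Saito structure with
unit $E$ and parameter $1/d_1$, and $e\star$ is invertible on $M^\circ$.
The dual Saito structure $(\nabla,\ast,E)$ extends to $M$. It has flat
coordinates which are basic invariants, and in them the structure
constants of $\ast$ are polynomials.
\end{theorem}

This dual structure is the \emph{natural Saito structure}.

\subsection{The CS Frobenius structure}
Let $D^{cs}$ be the Levi--Civita connection of $h$. The next theorem is
Dubrovin's construction in the form given in \cite[\S4]{KM}. We prove
part (1) in \S\ref{sec:proof-formula} and part (2) in
\S\ref{sec:proof-cs}.

\begin{theorem}\label{thm:cs}
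\begin{enumerate}
\item The connection $D^{cs}$ is flat and satisfies {\rm(ASS3)} with
$r=d_n/(2d_1)$. The map $X\mapsto D^{cs}_Xe$ is invertible on $M^\circ$,
so exactly one multiplication $\diamond$ satisfies {\rm(ASS4)} for
$D^{cs}$.
\item The triple $(h,\diamond,e)$ is an almost Frobenius structure with
unit $E$. Its dual is defined on $M^\circ$ and extends to $M$.
\end{enumerate}
\end{theorem}

We write $(\nabla^{cs},\circledast,E)$ for the dual Saito structure and
put $\eta(X,Y)=h(X,E\circledast Y)$. Then $(\eta,\circledast,E)$ is the
\emph{CS Frobenius structure}.

\section{Comparison of the two Saito structures}\label{sec:main}
Define symmetric tensors on $V^\circ$ by
\[
S(X,Y)=D^{cs}_XY-D^V_XY,\qquad
\omega_H(X,Y)=\frac{X(\ell_H)\,Y(\ell_H)}{\ell_H}\,v_H .
\]
The following three theorems contain Theorems 5.1, 5.4 and 5.5 of
\cite{KM}, respectively.

\begin{theorem}\label{thm:formula}
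We have
\[
S=\sum_H\frac{m_H-2}{2}\,\omega_H,\qquad
\star=\diamond=\sum_H m_H\,\omega_H .
\]
Hence $\ast=\circledast$ by \eqref{eq:dual}.
\end{theorem}

\begin{theorem}\label{thm:main}
These four conditions are equivalent.
\begin{enumerate}
\item[(a)] $(\nabla,\ast,E)=(\nabla^{cs},\circledast,E)$.
\item[(b)] $\nabla=\nabla^{cs}$.
\item[(c)] The order $m_H$ does not depend on $H$.
\item[(d)] $G$ is a finite Coxeter group, a cyclic group $\mathbb Z_m$,
or one of $G_4$, $G_5$, $G_8$, $G_{16}$, $G_{20}$, $G_{25}$, $G_{32}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:metric}
A metric compatible with $(\nabla,\ast,E)$ exists exactly when
$\nabla=\nabla^{cs}$. Every such metric has charge $1-d_n/d_1$ and
equals $\eta$ up to a constant factor.
\end{theorem}

\begin{example}
The hyperplanes of $G(m,1,n)$ are $u^i=0$, with $m_H=m$, and
$u^i=\zeta u^j$ for $\zeta^m=1$, with $m_H=2$. By
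Theorem~\ref{thm:formula}, the only components of $S$ that can be
nonzero are $S_{ii}^i=(m-2)/(2u^i)$. The corresponding components of
$\star$ are
\[
\frac m{u^i}+\sum_{j\ne i}\sum_{\zeta^m=1}\frac1{u^i-\zeta u^j}
=\frac m{u^i}+\sum_{j\ne i}\frac{m(u^i)^{m-1}}{(u^i)^m-(u^j)^m}.
\]
This matches \cite[Examples 3.4 and 4.2]{KM}.
\end{example}

\section{Poles along the reflection hyperplanes}\label{sec:poles}
Call a multiplication or a connection on $M^\circ$ \emph{homogeneous} if
its structure constants or Christoffel symbols in the $u$-coordinates
are homogeneous rational functions of degree $-1$. For a multiplication
$T$, write $T_X=T(X,\cdot)$.

\subsection{The trace determines the multiplication}
\begin{lemma}\label{lem:trace}
Let $T$ be a homogeneous commutative multiplication on $M^\circ$.
Suppose that
\[
T(\cL,\cL)\subset\cL,\qquad T(e,\cL)\subset\cT,\qquad
\tr T_X=\sum_Hk_H\frac{X(\ell_H)}{\ell_H}
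\]
with constants $k_H$. Then $T=\sum_Hk_H\omega_H$.
\end{lemma}

\begin{proof}
Fix $H$ and put $m=m_H$. Take linear coordinates
$z=\ell_H,w^2,\dots,w^n$ with $\partial_z=v_H$. Let $\cO$ be the local
ring of rational functions on $V$ without a pole along $H$. Its maximal
ideal is $z\cO$. We claim that
\begin{equation}\label{eq:local}
\cO\cL=\cO\,z\partial_z+\sum_i\cO\,\partial_{w^i},\qquad
\cO\cT=\cO\,z^{1-m}\partial_z+\sum_i\cO\,\partial_{w^i}.
\end{equation}
Invariant vector fields are tangent to $H$, so $\cO\cL$ lies in the span
of $z\partial_z$ and the $\partial_{w^i}$. Invariant polynomials are
polynomials in $z^m$ and $w$, so $\cO\Omega$ lies in the span of
$z^{m-1}dz$ and the $dw^i$. The determinants in (G1) show that both
inclusions are equalities. Dualizing the second gives the formula for
$\cO\cT$.

Write $e=a\,z^{1-m}\partial_z+\sum b_i\partial_{w^i}$ with
$a,b_i\in\cO$. Since $\Delta$ is squarefree and monic in $x^1$, it is
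prime to $e(\Delta)$ in $R$. So $e(\Delta)$ does not vanish identically
on $H$. As $\Delta\in z^m\cO$, this forces $a\notin z\cO$. Hence
$\cO\cT=\cO e+\cO\cL$, and the hypotheses give
$T(\cO\cT,\cO\cL)\subset\cO\cT$. Therefore
\[
T(\partial_{w^i},\partial_{w^j})\in\cO\cL,\quad
T(\partial_z,\partial_{w^j})\in z^{m-1}\cO\cT,\quad
T(\partial_z,\partial_z)\in z^{m-2}\cO\cT .
\]
By \eqref{eq:local} and $m\ge2$, every structure constant of $T$ other
than $T_{zz}^z$ lies in $\cO$. The trace of $T_{\partial_z}$ then gives
$T_{zz}^z-k_H/z\in\cO$. Thus $T-k_H\omega_H$ has no pole along $H$.

It follows that the components of $T-\sum_Hk_H\omega_H$ have no pole
along any hypersurface of $V$. They are therefore polynomials, and being
homogeneous of degree $-1$, they vanish.
\end{proof}

\subsection{The multiplication of a logarithmic connection}
Call a homogeneous torsion-free connection $D$ on $M^\circ$
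\emph{logarithmic} if $D_X$ preserves both $\cL$ and $\cT$ for every
$X\in\cL$. The trivial connection is logarithmic: for $X\in\cL$, the
operator $D^V_X$ preserves $\cL$ and $\Omega$, and hence the dual $\cT$
of $\Omega$.

\begin{lemma}\label{lem:mult}
Let $D$ be a flat logarithmic connection satisfying {\rm(ASS3)} with
$rd_1\notin\{d_1,\dots,d_n\}$. Then $Q\colon X\mapsto D_Xe$ is
invertible on $M^\circ$, and the unique multiplication satisfying
{\rm(ASS4)} for $D$ is $\sum_Hm_H\omega_H$.
\end{lemma}

\begin{proof}
Since $e\in\cT$, we have $Q\cL\subset\cT$. By (G1), the determinant of
$Q\colon\cL\to\cT$ with respect to $R$-bases is
$\doteq\Delta\det Q$, so $\Delta\det Q$ is a polynomial. In the
$u$-coordinates the entries of $Q$ are homogeneous of degree $-d_1$, and
$\deg\Delta=nd_1$ by (G2). Hence $\Delta\det Q$ is a constant. The point
$x=(1,0,\dots,0)$ lies in $M^\circ$ by (G2), and at that point
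\[
r\,\partial_\alpha
=D_{\partial_\alpha}\Big(\sum_\beta\frac{d_\beta}{d_1}x^\beta
\partial_\beta\Big)
=\frac{d_\alpha}{d_1}\partial_\alpha+Q\partial_\alpha .
\]
So the constant is not zero. Thus $\det Q\doteq\Delta^{-1}$ and
$Q\cL=\cT$.

Condition (ASS4) now has the unique solution
\begin{equation}\label{eq:T}
T(X,Y)=D_XY-Q^{-1}D_X(QY)=-Q^{-1}(D_XQ)Y .
\end{equation}
It is homogeneous, and it is commutative because $D$ is flat and
torsion-free. We check the three hypotheses of Lemma~\ref{lem:trace}.
For $X,Y\in\cL$, both $D_XY$ and $Q^{-1}D_X(QY)$ lie in $\cL$. Next,
$D_eZ=[e,Z]+QZ$ for every $Z$, so
\[
T(e,Y)=[e,Y]-Q^{-1}[e,QY]\in\cT\qquad(Y\in\cL).
\]
Finally,
\[
\tr T_X=-\frac{X(\det Q)}{\det Q}=\frac{X(\Delta)}{\Delta}
=\sum_Hm_H\frac{X(\ell_H)}{\ell_H}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:cs} (1), Theorem \ref{thm:formula}
and Theorem \ref{thm:main}}\label{sec:proof1}
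\subsection{Proofs of Theorem \ref{thm:cs} (1) and Theorem
\ref{thm:formula}}\label{sec:proof-formula}
The third derivatives of $f$ are symmetric, so Christoffel's formula
reduces to
\begin{equation}\label{eq:christoffel}
2h(S(X,Y),Z)=X\big(h(Y,Z)\big)-h(D^V_XY,Z)-h(Y,D^V_XZ).
\end{equation}
In terms of the matrix $\mathsf h=(h_{ij})$, this says that
$2S=\mathsf h^{-1}d\mathsf h$ as matrix-valued $1$-forms. In particular,
$S$ is homogeneous.

If $X\in\cL$, and one of $Y,Z$ is in $\cL$ and the other in $\cT$, then
the right side of \eqref{eq:christoffel} lies in $R$. By (G3), the
pairing $h\colon\cL\times\cT\to R$ is perfect. Hence
$S(\cL,\cL)\subset\cL$ and $S(\cL,\cT)\subset\cT$, and $D^{cs}$ is
logarithmic. By (G1) and (G3),
$\det\mathsf h\doteq\prod_H\ell_H^{m_H-2}$. Since
$2\tr S=d\log\det\mathsf h$, Lemma~\ref{lem:trace} gives the formula
for $S$.

Each $\omega_H$ is a constant matrix times $d\log\ell_H$, so $dS=0$. On
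the other hand, $2S=\mathsf h^{-1}d\mathsf h$ implies $dS=-2S\wedge S$.
Thus the curvature $dS+S\wedge S$ of $D^{cs}$ vanishes. The entries of
$\mathsf h$ have degree $d_n-2$, so
\begin{equation}\label{eq:SE}
S(E,X)=\frac{d_n-2}{2d_1}X,\qquad D^{cs}_XE=\frac{d_n}{2d_1}X .
\end{equation}
We have $rd_1=d_n/2$ for $D^{cs}$ and $rd_1=1$ for $D^V$. Both numbers
are smaller than $d_n$, so Lemma~\ref{lem:mult} applies to both
connections and gives the remaining assertions. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}
Since $\ast=\circledast$, conditions (a) and (b) are equivalent, and
\eqref{eq:dual} gives
\[
\nabla^{cs}_XY-\nabla_XY=S(X,Y)-S(X\ast Y,e).
\]
If $S$ is a constant multiple of $\star$, the right side vanishes by the
definition of $\ast$. Conversely, if it vanishes, then $S(X,Y)$ depends
only on $X\ast Y$, hence only on $X\star Y$. Replacing $(X,Y)$ by
$(E,X\star Y)$ and using \eqref{eq:SE}, we get
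\[
S(X,Y)=S(E,X\star Y)=\frac{d_n-2}{2d_1}\,X\star Y .
\]
So (b) holds if and only if $S$ is a constant multiple of $\star$. The
$\omega_H$ have distinct poles and are therefore linearly independent
over $\C$. By Theorem~\ref{thm:formula}, (b) means that $(m_H-2)/m_H$
does not depend on $H$. This is (c).

In a Coxeter group every $m_H$ is $2$. Table~\ref{tab} records the
orders for the other Shephard groups (see \cite{ST,LT}), and shows that
(c) and (d) are equivalent. \qed

\begin{table}[ht]
\begin{tabular}{lc|lc}
$G$&$m_H$&$G$&$m_H$\\ \hline
$\mathbb Z_m$ $(m\ge3)$&$m$&$G(m,1,n)$ $(m\ge3,\ n\ge2)$&$2,\ m$\\
$G_4,G_5,G_{20},G_{25},G_{32}$&$3$&$G_6,G_{14},G_{21},G_{26}$&$2,\ 3$\\
$G_8$&$4$&$G_9$&$2,\ 4$\\
$G_{16}$&$5$&$G_{17}$&$2,\ 5$\\
&&$G_{10}$&$3,\ 4$\\
&&$G_{18}$&$3,\ 5$
\end{tabular}
\medskip
\caption{The orders $m_H$ for the non-real Shephard groups.}
\label{tab}
\end{table}

\section{Proofs of Theorem \ref{thm:cs} (2) and Theorem
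\ref{thm:metric}}\label{sec:proof2}
The degrees $d_1$ and $d_n$ each occur only once. By
Theorem~\ref{thm:natural}, we may therefore take $x^1,\dots,x^n$ to be
$\nabla$-flat without changing $e$ or $f$.

\subsection{Proof of Theorem \ref{thm:cs} (2)}\label{sec:proof-cs}
Since $\diamond=\star$, this multiplication is commutative and
associative, has unit $E$, and satisfies (ASS2). Part (1) gives (ASS3)
and (ASS4). By \eqref{eq:T}, the connection
$D^{cs}-\star=Q^{-1}\circ D^{cs}\circ Q$ is flat, where $Q=D^{cs}e$. As
$D^{cs}$ is flat and the operators $X\star$ commute, its curvature is
$(D^{cs}_Y\star)(X,Z)-(D^{cs}_X\star)(Y,Z)$. This proves (ASS1).

From $\nabla df=0$ and \eqref{eq:dual} we obtain
\[
h(X,Y)=X(Yf)-df(D^V_XY)=-df(D^V_{X\ast Y}\,e).
\]
So $h(X,Y)$ also depends only on $X\star Y$, and Euler's identity gives
\begin{equation}\label{eq:h-star}
h(X,Y)=h(E,X\star Y)=\frac{d_n-1}{d_1}\,df(X\star Y).
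\end{equation}
The first condition in \eqref{eq:afrob} now follows from associativity,
and the second from (ASS2) and $\Lie_e df=0$. Hence $(h,\diamond,e)$ is
an almost Frobenius structure. Its dual is defined on $M^\circ$, where
$e\star$ is invertible, and has charge $1-d_n/d_1$. Since
$X\star(E\ast Y)=X\ast Y$, the dual metric is
\begin{equation}\label{eq:eta}
\eta(X,Y)=\frac{d_n-1}{d_1}\,df(X\ast Y).
\end{equation}
Thus $\eta(\partial_\alpha,\partial_\beta)$ is a polynomial, homogeneous
of degree $d_1+d_n-d_\alpha-d_\beta$. By (G3), the determinant of this
matrix has degree $0$, so it is a nonzero constant. Therefore $\eta$
extends to a metric on $M$, and the whole structure extends with it.
\qed

\subsection{Proof of Theorem \ref{thm:metric}}\label{sec:proof-metric}
If $\nabla=\nabla^{cs}$, the two Saito structures coincide, so $\eta$ is
compatible with the natural one.

Conversely, let $\theta$ be compatible with $(\nabla,\ast,E)$, of charge
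$\delta$. By \eqref{eq:frob}, the entries
$\theta_{\alpha\beta}=\theta(\partial_\alpha,\partial_\beta)$ are
constants, and they vanish unless $d_\alpha+d_\beta=(2-\delta)d_1$. The
first row is nonzero, so $(2-\delta)d_1\ge d_1+d_n$. The last row is
nonzero, so $(2-\delta)d_1\le d_1+d_n$. Hence $\delta=1-d_n/d_1$ and
$\theta(e,\cdot)=\theta_{1n}\,df$. It follows that
\[
\theta(X,Y)=\theta(e,X\ast Y)=\theta_{1n}\,df(X\ast Y).
\]
By \eqref{eq:eta}, $\theta$ is a nonzero constant multiple of $\eta$.
The two metrics then have the same Levi--Civita connection, that is,
$\nabla=\nabla^{cs}$. \qed

\begin{thebibliography}{99}
\bibitem{AL1} A.~Arsie and P.~Lorenzoni,
\emph{Complex reflection groups, logarithmic connections and bi-flat
F-manifolds}, Lett. Math. Phys. \textbf{107} (2017), 1919--1961;
arXiv:1604.04446.

\bibitem{AL2} A.~Arsie and P.~Lorenzoni,
\emph{Superpotentials for F-manifolds and bi-flat F-structures on the
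orbit spaces of reflection groups}, arXiv:2611.29736.

\bibitem{Bessis} D.~Bessis,
\emph{Finite complex reflection arrangements are $K(\pi,1)$},
Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem{CHL} W.~Couwenberg, G.~Heckman and E.~Looijenga,
\emph{Geometric structures on the complement of a projective
arrangement}, Publ. Math. IH\'ES \textbf{101} (2005), 69--161.

\bibitem{Dubrovin} B.~Dubrovin,
\emph{On almost duality for Frobenius manifolds},
Amer. Math. Soc. Transl. Ser.~2 \textbf{212} (2004), 75--132;
arXiv:math/0307374.

\bibitem{HMRS} T.~Hoge, T.~Mano, G.~R\"ohrle and C.~Stump,
\emph{Freeness of multi-reflection arrangements via primitive vector
fields}, Adv. Math. \textbf{350} (2019), 63--96; arXiv:1703.08980.

\bibitem{Kato} M.~Kato, T.~Mano and J.~Sekiguchi,
\emph{Flat structure on the space of isomonodromic deformations},
SIGMA \textbf{16} (2020), 110; arXiv:1511.01608.

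\bibitem{KM} Y.~Konishi and S.~Minabe,
\emph{Almost duality for Saito structure and complex reflection groups
II: the case of Coxeter and Shephard groups}, arXiv:1904.12410.

\bibitem{KMS} Y.~Konishi, S.~Minabe and Y.~Shiraishi,
\emph{Almost duality for Saito structure and complex reflection groups},
J. Integrable Syst. \textbf{3} (2018); arXiv:1612.03643.

\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor,
\emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem{OT} P.~Orlik and H.~Terao,
\emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Saito} K.~Saito,
\emph{On a linear structure of the quotient variety by a finite
reflexion group}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993),
535--579.

\bibitem{ST} G.~C.~Shephard and J.~A.~Todd,
\emph{Finite unitary reflection groups},
Canad. J. Math. \textbf{6} (1954), 274--304.
\end{thebibliography}
\end{document}
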